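\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\Jlin}{J_{\mathrm{lin}}}
\allowdisplaybreaks

\begin{document}

\title{Optimality of Linear Observation Channels in Stochastic Control\\
and the Exact Boundary of Witsenhausen's Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when a linear design is optimal in
linear-quadratic-Gaussian problems in which one controller shapes the
noisy observation channel of another. For every two-controller problem
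of this kind, in any dimension, a linear design is optimal among all
measurable designs if and only if it is stationary and a linear matrix
inequality in one scalar variable is feasible. Equivalently, it is
optimal for one copy of the problem if and only if it stays optimal when
arbitrarily many independent copies are treated jointly. The limiting
cost for many copies is the value of a convex program. For Witsenhausen's
counterexample, the criterion gives in closed form the exact set of
parameters at which an affine law is optimal. A corresponding criterion
is proved for time-invariant linear designs in the average-cost problem
over a vector Gaussian channel with feedback.
\end{abstract}

\section{Introduction}

A partially observed control problem is usually posed with its
observation channel fixed in advance. Y\"uksel and Linder \cite{YL}
treated the channel as a second optimization variable. They studied the
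continuity of the optimal cost in the channel and the existence of a best
channel, as steps toward characterizing that channel. They also asked
about uniqueness, and about adaptive channels in multi-stage problems.

Characterization is difficult even with linear equations, quadratic cost,
and Gaussian noise (LQG). The natural candidate is then a linear channel,
but Witsenhausen \cite{Wit} showed in 1968 that it need not be optimal.
Some sufficient conditions for its optimality, and many further
counterexamples, have been found since. Here we give a condition that is
both necessary and sufficient.

The model is as follows. Let $X\in\mathbb R^n$ and $Z\in\mathbb R^m$ be
independent standard normal vectors. The first controller sees $X$ and
applies $U=f(X)$. The second controller sees
\begin{equation}\label{model}
Y=GX+HU+Z
\end{equation}
and applies $V=\gamma(Y)$. Thus choosing $f$ means choosing the
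observation channel $Q_f(\,\cdot\,|x)=\mathcal N(Gx+Hf(x),I)$ of the
second controller. A \emph{design} is a pair $(f,\gamma)$ of Borel maps
between Euclidean spaces, and its cost is
\begin{equation}\label{cost}
J(f,\gamma)=E\bigl[\,|U|^2+|FX+BU-V|^2\,\bigr].
\end{equation}
The matrices $F,B,G,H$ are arbitrary, except that $H\ne0$, so that there
is a channel to choose. This is a normal form. Every LQG problem in which
two controllers act once each, with nondegenerate noise in the second
observation and a cost strictly convex in the actions, reduces to it
(Section~\ref{app:normal}). A design of finite cost has square integrable
$U$ and $V$, and we consider only such designs.

Let $\Jlin$ be the least cost of a linear design. Let $J_r$ be the infimal
cost per copy when $r$ independent copies of the problem are treated
jointly, so that $f$ acts on $(X_1,\dots,X_r)$ and $\gamma$ on
$(Y_1,\dots,Y_r)$. Then $J_r\le J_1\le\Jlin$. We consider two problems.

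\medskip
\noindent\textsc{Problem P1. Optimality of a linear design.} For which
$(F,B,G,H)$ is $J_1=\Jlin$? Is the optimal design then unique?

\smallskip
\noindent\textsc{Problem P2. Joint design for many copies.} What is
$\lim_r J_r$? Can a linear design be optimal for one copy and yet be
improved upon by coding across copies?
\medskip

Theorem~\ref{main} gives a finite algebraic criterion for P1.
Theorems~\ref{limit} and \ref{dichotomy} identify the limit in P2 with the
value of a convex program and answer its second question in the negative.
The results and the method apply to the following problems.

\begin{itemize}
\item In Witsenhausen's problem, with control weight $k^2$ and initial
variance $\sigma^2$, an affine law is optimal if and only if $k\ge2$, or
$k<2$ and
\begin{equation}\label{boundary}
\sigma\le\sigma_c(k):=\frac1{(2-\rho_k)\sqrt{1-\rho_k^2}},
\qquad\text{where}\quad \rho_k(2-\rho_k)(1+\rho_k)^2=k^2,\quad
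0<\rho_k<1.
\end{equation}
(Decentralized control)

\item When a white Gaussian vector is sent over a white Gaussian channel
of a different dimension, with a price on power, no nonzero linear encoder
is optimal, however low the signal-to-noise ratio. (Analog transmission)

\item For a vector Gauss--Markov process tracked over a vector Gaussian
channel with feedback, one matrix equation and one matrix inequality
decide whether a time-invariant linear design is optimal for the average
cost. (Adaptive observation channels)
\end{itemize}

\subsection{Relevant literature}

The problems above belong to team decision theory and to joint
source-channel coding.

Linear laws are optimal under partially nested information \cite{HoChu}, a
property that \eqref{model} lacks. Bansal and Ba\c sar \cite{BB87} asked
when an affine law is optimal in scalar problems of the present type. They
proved that it is optimal when the cost contains no product of the two
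actions, which here means $B=0$; see also \cite{Basar}. Their argument
extends Goblick's \cite{Goblick}, and Kulkarni and Coleman \cite{KC}
interpreted it as a convex relaxation. In Witsenhausen's problem $B\neq0$,
and nonlinear laws can be better by an unbounded factor \cite{MS}. Wu and
Verd\'u \cite{WV} used optimal transport to show that affine laws are
asymptotically optimal as $\sigma\to0$, and suboptimal for large $\sigma$
when $k<0.564$. The optimal cost is known within a constant factor
\cite{GPS}, and a recent multi-stage extension appears in \cite{ZB}. To
our knowledge, the set of parameters at which an affine law is optimal has
not been determined before.

Grover and Sahai \cite{GS} studied Witsenhausen's problem for many copies
and proposed a combination of linear control and dirty-paper coding.
Improved lower bounds are given in \cite{GWS}, and Choudhuri and Mitra
\cite{CM} reported that the combination is optimal as $r\to\infty$. We
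therefore do not claim the value of $\lim_rJ_r$ as new for Witsenhausen's
cost. Theorem~\ref{limit} gives it for all $(F,B,G,H)$. Its achievability
part uses hybrid coding \cite{MLK} with a likelihood encoder \cite{SCP}.

For vector sources and channels, the best linear codes were found in
\cite{LP}, conditions under which uncoded transmission meets the Shannon
bound in \cite{GRV}, and nonlinear zero-delay maps are studied in
\cite{AVRR}. In multi-stage problems, linear designs are known to be
optimal in the scalar case \cite{BB89}, and when source and channel are
matched so that the sequential rate-distortion bound is attained
\cite{TSM}. Linear codes for the vector case are studied in \cite{HSKH}.

An information-theoretic bound applies to all $r$ at once. By itself it can
only give a \emph{sufficient} condition for $J_1=\Jlin$. Our main point is
that the right bound gives a \emph{necessary} condition as well: if coding
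across many copies improves on a linear design, then so does signaling one
rare event in a single copy. Rare, strong signals are familiar from the
theory of capacity per unit cost \cite{Verdu}. On the sufficiency side,
Lemma~\ref{info} is a linearized form of the entropy argument of
\cite{Goblick,BB87}. For Witsenhausen's cost it yields a bound on a
relative Fisher information by a Wasserstein distance, of a kind known for
gradient flows \cite{AGS}.

Section~\ref{sec:id} collects the identities on which the proofs rest.
Sections~\ref{sec:P1} and \ref{sec:P2} treat P1 and P2. Applications
follow in Section~\ref{sec:app} and the multi-stage case in
Section~\ref{sec:multi}. Section~\ref{sec:end} lists what remains open.

\section{Some identities for linear channels}\label{sec:id}

We write $|x|_M^2=x^TMx$, and $\preceq$ denotes the semidefinite order.
Logarithms are natural, and $D(p\|q)\geq 0$ is the relative entropy.

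\subsection{Linear designs}

For a matrix $\Lambda$, representing the map $f(x)=\Lambda x$, put
\begin{equation}\label{notation}
\begin{gathered}
L=G+H\Lambda,\qquad A=F+B\Lambda,\qquad S=I+LL^T,\\
\Sigma=(I+L^TL)^{-1},\qquad K=\Sigma L^T,\qquad N=B-AKH.
\end{gathered}
\end{equation}
The observation is then $Y^0=LX+Z\sim\mathcal N(0,S)$. The estimation
error
\[
\eta^0=X-KY^0=\Sigma X-KZ
\]
has law $\mathcal N(0,\Sigma)$ and is independent of $Y^0$. Factoring the
density of $(X,Y^0)$ in both orders gives $\det S\det\Sigma=1$ and
\begin{equation}\label{bayes}
|x|^2+|y-Lx|^2=|y|^2_{S^{-1}}+|x-Ky|^2_{\Sigma^{-1}}
\qquad\text{for all }x,y.
\end{equation}

The best response of the second controller is $\gamma(y)=AKy$. We call
this pair the \emph{linear design} $\Lambda$. Its cost
\[
J(\Lambda)=\tr(\Lambda^T\Lambda)+\tr(A\Sigma A^T)
\]
is continuous and coercive in $\Lambda$, so $\Jlin$ is attained. Adding a
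constant $b$ to $f$ raises the best cost by $|b|^2$. Affine designs
therefore offer nothing beyond linear ones.

\begin{definition}
The matrix $\Lambda$ is \emph{stationary} if $\Lambda+N^TA\Sigma=0$.
\end{definition}

\subsection{Deviations from a linear design}

Fix $\Lambda$ and write an arbitrary design as
\[
f(x)=\Lambda x+\delta(x),\qquad \gamma(y)=AKy+\epsilon(y).
\]
We abbreviate $\delta=\delta(X)$ and $\epsilon=\epsilon(Y)$, where now
$Y=Y^0+H\delta$, and define
\[
\eta=X-KY,\qquad \hat\eta=E[\eta|Y],\qquad \hat\delta=E[\delta|Y].
\]

\begin{lemma}\label{excess}
Every minimizer of $J(\Lambda)$ is stationary. If $\Lambda$ is stationary,
then
\begin{equation}\label{gap}
J(f,\gamma)-J(\Lambda)
=E\bigl[\,|\delta|^2+|N\delta|^2+|\epsilon|^2
-2\epsilon^T(A\eta+B\delta)\,\bigr],
\end{equation}
and consequently
\begin{equation}\label{gapmin}
\min_\gamma J(f,\gamma)-J(\Lambda)
=E\bigl[\,|\delta|^2+|N\delta|^2-|A\hat\eta+B\hat\delta|^2\,\bigr].
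\end{equation}
\end{lemma}

\begin{proof}
We have $FX+BU-AKY=A\eta+B\delta=A\eta^0+N\delta$ and
$E[\eta^0|X]=\Sigma X$. For $\epsilon=0$ the cost is therefore
\[
J(\Lambda)+2E\bigl[\delta^T(\Lambda+N^TA\Sigma)X\bigr]
+E\bigl[|\delta|^2+|N\delta|^2\bigr].
\]
If $\Lambda$ is not stationary, a small linear $\delta$ makes this less
than $J(\Lambda)$, so $\Lambda$ is not a minimizer. If $\Lambda$ is
stationary, the middle term vanishes, and expanding
$|A\eta+B\delta-\epsilon|^2$ gives \eqref{gap}. The minimum over
$\epsilon$ is attained at $\epsilon=A\hat\eta+B\hat\delta$.
\end{proof}

The vector $\hat\eta$ is the amount by which the conditional mean of $X$
differs from the linear estimate $KY$. The next lemma bounds it by the
energy of the deviation at the channel output.

\begin{lemma}\label{info}
For every square integrable $\delta$,
\[
E|\hat\eta|^2_{\Sigma^{-1}}\le E|H\delta|^2.
\]
\end{lemma}

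\begin{proof}
Let $c=(2\pi)^{-(n+m)/2}$. The density of $(X,Y)$ is
\[
p(x,y)=c\exp\bigl(-\tfrac12|x|^2-\tfrac12|y-Lx-H\delta(x)|^2\bigr).
\]
Since $\det S\det\Sigma=1$, the function
\[
q(x,y)=c\exp\bigl(-\tfrac12|y|^2_{S^{-1}}
-\tfrac12|x-Ky-\hat\eta(y)|^2_{\Sigma^{-1}}\bigr)
\]
is also a probability density. By the orthogonality of $\hat\eta$ and
$\eta-\hat\eta$, and then by \eqref{bayes},
\begin{align*}
0\le 2D(p\|q)
&=E\bigl[\,|Y|^2_{S^{-1}}+|\eta|^2_{\Sigma^{-1}}
-|\hat\eta|^2_{\Sigma^{-1}}-|X|^2-|Z|^2\,\bigr]\\
&=E\bigl[\,|Z+H\delta|^2-|Z|^2-|\hat\eta|^2_{\Sigma^{-1}}\,\bigr].
\end{align*}
The claim follows because $Z$ is centered and independent of $\delta$.
\end{proof}

\section{Problem P1: Optimality of a linear design}\label{sec:P1}

\subsection{Improvement by rare signals}

We first prove a converse to Lemma~\ref{info}. Any pair of vectors that
satisfies its inequality strictly can be produced, up to scale, on a rare
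event that the second controller is able to detect.

\begin{lemma}\label{rare}
Let $e$ and $d$ be vectors with $|e|^2_{\Sigma^{-1}}<|Hd|^2$. For each
$s>0$ there are a number $a_s>0$, a bounded deviation
$\delta=\delta_s(X)$, and a bounded real function $\chi=\chi_s(Y)$ of the
resulting observation, such that $E[\delta\delta^T]=a_s\,dd^T$ and, as
$s\to\infty$,
\begin{equation}\label{rarelim}
a_s^{-1}E[\chi^2]\to1,\qquad a_s^{-1}E[\chi\delta]\to d,\qquad
a_s^{-1}E[\chi\eta]\to e.
\end{equation}
\end{lemma}

\begin{proof}
Put $x=\Sigma^{-1}(e+KHd)$ and $y=Lx+Hd$. Since $I-KL=\Sigma$, we have
$x-Ky=e$, and \eqref{bayes} gives
\begin{equation}\label{detect}
|y|^2_{S^{-1}}-|x|^2=|Hd|^2-|e|^2_{\Sigma^{-1}}>0.
\end{equation}
Let $\mathcal A$ be the event $\{|X-sx|\le1\}$, let $p_s=\Pr(\mathcal A)$,
and set
\[
a_s=s^2p_s,\qquad \delta=s\,d\,1_{\mathcal A},\qquad
\chi=s\,1_{\{|Y-sy|\le\sqrt s\}}.
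\]
Then $E[\delta\delta^T]=a_sdd^T$.

On $\mathcal A$ we have
\[
Y-sy=L(X-sx)+Z,\qquad \eta-se=\Sigma(X-sx)-KZ.
\]
Here $|X-sx|\le1$, and $Z$ is independent of $\mathcal A$. Conditionally
on $\mathcal A$, therefore, $\chi/s\to1$ and $\eta/s\to e$ in mean square.
So the contributions of $\mathcal A$ to the three expectations have the
limits stated in \eqref{rarelim}.

Off $\mathcal A$ we have $\delta=0$, $Y=Y^0$, and $\eta=\eta^0$. Let
$q_s=\Pr(|Y^0-sy|\le\sqrt s)$. Since $\eta^0$ is independent of $Y^0$, the
complement of $\mathcal A$ contributes at most $s^2q_s$ to $E[\chi^2]$ and
at most $sq_sE|\eta^0|$ to $E|\chi\eta|$. The Gaussian densities give
\[
\log p_s=-\tfrac12s^2|x|^2+O(s),\qquad
\log q_s=-\tfrac12s^2|y|^2_{S^{-1}}+O(s^{3/2}).
\]
By \eqref{detect}, $q_s/p_s\to0$, so these contributions are $o(a_s)$.
\end{proof}

\subsection{A necessary and sufficient condition}

We use Yakubovich's S-lemma in the following form \cite{PT}. Let $R_0$ and
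$R_1$ be quadratic forms on a Euclidean space, with $R_1$ positive at some
point. If $R_0\ge0$ wherever $R_1\ge0$, then there is $\theta\ge0$ such
that $R_0-\theta R_1\ge0$ everywhere.

\begin{theorem}\label{main}
Let $\Lambda$ be stationary, with the notation \eqref{notation}. The
following are equivalent.
\begin{enumerate}
\item[\rm(i)] The linear design $\Lambda$ is optimal among all designs.
\item[\rm(ii)] For all vectors $e$ and $d$,
\[
|e|^2+|Le|^2\le|Hd|^2\quad\Longrightarrow\quad
|Ae+Bd|^2\le|d|^2+|Nd|^2.
\]
\item[\rm(iii)] There is $\theta\ge0$ such that
\begin{equation}\label{lmi}
\begin{pmatrix}
\theta(I+L^TL)-A^TA & -A^TB\\
-B^TA & I+N^TN-B^TB-\theta H^TH
\end{pmatrix}\succeq0.
\end{equation}
\end{enumerate}
If these conditions hold and $B$ has full column rank, then the optimal
design is unique up to null sets.
\end{theorem}

\begin{proof}
Note that $|e|^2+|Le|^2=|e|^2_{\Sigma^{-1}}$.

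(i)$\Rightarrow$(ii). Suppose that $(e,d)$ violates (ii). Then $Hd\ne0$,
since otherwise $e=0$ and $Nd=Bd$, and the conclusion in (ii) would hold.
After shrinking $e$ slightly, we have
\[
|e|^2_{\Sigma^{-1}}<|Hd|^2\qquad\text{and}\qquad
|w|^2>|d|^2+|Nd|^2,\quad\text{where }w=Ae+Bd.
\]
Take $\delta$ and $\chi$ from Lemma~\ref{rare}, and let $\epsilon=\chi w$.
By \eqref{gap},
\[
a_s^{-1}\bigl(J(f,\gamma)-J(\Lambda)\bigr)\longrightarrow
|d|^2+|Nd|^2-|w|^2<0.
\]
For large $s$ this design is strictly better than $\Lambda$.

(ii)$\Rightarrow$(iii). The form $|Hd|^2-|e|^2_{\Sigma^{-1}}$ is positive
at some point because $H\ne0$. By the S-lemma there is $\theta\ge0$ such
that
\[
R(e,d):=|d|^2+|Nd|^2-|Ae+Bd|^2
-\theta\bigl(|Hd|^2-|e|^2_{\Sigma^{-1}}\bigr)\ge0
\]
for all $(e,d)$. The matrix of $R$ is the one in \eqref{lmi}.

(iii)$\Rightarrow$(i). Take any $f$, and let
$\tilde\delta=\delta-\hat\delta$. Since $E[\tilde\delta|Y]=0$, the right
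side of \eqref{gapmin} equals
\begin{equation}\label{sos}
E\,R(\hat\eta,\hat\delta)+E\,R(0,\tilde\delta)+E|B\tilde\delta|^2
+\theta\bigl(E|H\delta|^2-E|\hat\eta|^2_{\Sigma^{-1}}\bigr).
\end{equation}
All four terms are nonnegative, by \eqref{lmi} and Lemma~\ref{info}.

For uniqueness, let $B$ have full column rank and let $f$ be optimal. Then
\eqref{sos} vanishes, so $\delta(X)=\hat\delta(Y)$ almost surely. The
density of $(X,Y)$ is everywhere positive, so by Fubini's theorem $\delta$
is almost everywhere equal to a constant $d$. In that case
$\hat\eta=-KHd$, and \eqref{gapmin} equals $|d|^2$. Hence $d=0$, and the
best response $\gamma$ is also determined up to a null set.
\end{proof}

\noindent\textsc{Remark.} By Lemma~\ref{excess}, $J_1=\Jlin$ if and only if
one, and then every, minimizer of $J(\Lambda)$ satisfies (ii). When all
variables are scalar, (ii) reads
\begin{equation}\label{scalar}
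|B|+\frac{|AH|}{\sqrt{1+L^2}}\le\sqrt{1+N^2}.
\end{equation}
This decides the question of \cite{BB87} also for costs that contain the
product of the two actions.

\section{Problem P2: Joint design for many copies}\label{sec:P2}

Let $\mathcal C$ be the convex set of covariance matrices $\Gamma$ of
centered Gaussian vectors $(X,Z,U,V)$ such that
\[
E[XX^T]=I,\qquad E[ZZ^T]=I,\qquad E[XZ^T]=0,\qquad E[UZ^T]=0.
\]
For such a vector, define $Y$ by \eqref{model}, let $c(\Gamma)$ be the
expectation in \eqref{cost}, and put
\[
\Psi(\Gamma)=\log\det\Cov(Y)+\log\det\Cov(X|Y,V)\in[-\infty,\infty).
\]
Both $c(\Gamma)$ and $\Cov(Y)$ are linear in $\Gamma$. The matrix
$\Cov(X|Y,V)$ is the least of the error covariances of linear predictors
of $X$, each of which is linear in $\Gamma$. It is therefore concave in
$\Gamma$, and so is $\Psi$. Thus
\begin{equation}\label{program}
J_\infty:=\inf\{c(\Gamma):\ \Gamma\in\mathcal C,\ \Psi(\Gamma)\ge0\}
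\end{equation}
is the value of a finite-dimensional convex program.

We need two standard facts on random codes. Let $(W,O)$ be a pair of
random vectors with finite mutual information $I(W;O)$. Draw a codebook of
$\lceil\exp(r\kappa)\rceil$ independent words with law $P_W^{\otimes r}$,
select one uniformly, and pass it through the memoryless channel
$P_{O|W}$. As $r\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] If $\kappa>I(W;O)$, the expected total variation distance
between $P_O^{\otimes r}$ and the law of the output given the codebook
tends to zero (soft covering \cite{Cuff}).
\item[(b)] If $\kappa<I(W;O)$, the selected index can be decoded from the
output and the codebook with error probability tending to zero (Shannon's
random coding theorem \cite{Gallager}).
\end{enumerate}

\begin{theorem}\label{limit}
We have $J_r\ge J_\infty$ for every $r$, and $J_r\to J_\infty$ as
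$r\to\infty$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Given a design for $r$ copies, let $\Gamma$ be the
average over $i$ of the second moment matrices of $(X_i,Z_i,U_i,V_i)$.
Then $\Gamma\in\mathcal C$, and the cost per copy is $c(\Gamma)$. Compute
from $\Gamma$ the matrix $\Cov(Y)$, the best linear predictor $\pi(y,v)$
of $X$, and its error covariance $\Delta$. The matrix $\Delta$ is
nonsingular, because each $X_i$ has a conditional density given all the
observations.

Let $p$ be the density of $(X_i,Y_i)_{i\le r}$. Let $q$ be the density
under which the $Y_i$ are independent $\mathcal N(0,\Cov(Y))$ and, given
them, the $X_i$ are independent $\mathcal N(\pi(Y_i,V_i),\Delta)$. Under
$p$, the quadratic parts of $-2\log p$ and $-2\log q$ both have mean
$r(n+m)$. Hence $r\Psi(\Gamma)=2D(p\|q)\ge0$, so $c(\Gamma)\ge J_\infty$.

\emph{An auxiliary variable.} If $U$ is standard normal and independent of
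$(X,Z)$, and $V=0$, then $\Psi=\log\det(I+HH^T)>0$. By concavity, the
infimum in \eqref{program} may therefore be restricted to
$\Psi(\Gamma)>0$. Fix such a $\Gamma$ and a Gaussian vector with this
covariance. Put
\[
U'=U-E[U|X,Y,V],\qquad V'=(V,U'),\qquad W=V'-E[V'Z^T]\,Y.
\]
Since $E[YZ^T]=I$, the vector $W$ is uncorrelated with $Z$, so $Z$ is
independent of $(X,U,W)$. The pairs $(Y,W)$ and $(Y,V')$ are linear
functions of each other. In particular, $V$ is a linear function of
$(Y,W)$, and $U=C_1X+C_2W+C_3Y$ for some matrices $C_j$. Correlating the
last equation with $Z$ shows that $C_3=0$.

As $U'$ is independent of $(X,Y,V)$, we have $\Cov(X|Y,W)=\Cov(X|Y,V)$.
Consequently
\[
I(X,W;Y)=\tfrac12\log\det\Cov(Y),\qquad
I(X;Y,W)=-\tfrac12\log\det\Cov(X|Y,V),
\]
and both are finite. By the chain rule their difference is
\[
I(W;Y)-I(W;X)=\tfrac12\Psi(\Gamma)>0.
\]

\emph{Coding.} Choose $\kappa$ strictly between $I(W;X)$ and $I(W;Y)$, and
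draw a codebook as above. Consider first an idealized experiment. A
uniformly selected word $(W_i)$ is passed through $P_{X|W}$ to produce
$(X_i)$, and $U_i=C_1X_i+C_2W_i$. The second controller decodes the word
from $(Y_i)$ and computes $V_i$ as the above linear function of
$(Y_i,W_i)$. By (b) and the law of large numbers, the realized cost per
copy converges in probability to $c(\Gamma)$. This remains true if the
first controller replaces its whole action by zero when
$\sum_i|U_i|^2>r(1+E|U|^2)$, and the second does so when
$\sum_i|V_i|^2>r(1+E|V|^2)$.

In the actual system, $(X_i)$ is standard normal and independent of the
codebook. Let the first controller draw the index from its conditional law
in the idealized experiment, given $(X_i)$ and the codebook, and let both
controllers then proceed as before. By (a), the total variation distance
between the two experiments tends to zero. So the realized cost per copy
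again converges in probability to $c(\Gamma)$. It is bounded by a constant
times $1+r^{-1}\sum_i|X_i|^2$, and is thus uniformly integrable. Its
expectation therefore converges to $c(\Gamma)$. Fixing the codebook and
the first controller's randomization at values that do no worse than
average gives $\limsup_rJ_r\le c(\Gamma)$.
\end{proof}

\begin{theorem}\label{dichotomy}
Either $J_r=\Jlin$ for every $r$, or $J_r<\Jlin$ for every $r$. In
particular, a linear design is optimal for a single copy if and only if
$\Jlin$ equals the value $J_\infty$ of the convex program
\eqref{program}.
\end{theorem}

\begin{proof}
If $J_1<\Jlin$, then $J_\infty\le J_r\le J_1<\Jlin$. If $J_1=\Jlin$, a
best $\Lambda$ satisfies \eqref{lmi} for some $\theta$. The problem with
$r$ copies again has the form \eqref{model}--\eqref{cost}, with block
diagonal matrices. The block diagonal repetition of $\Lambda$ is
stationary for it and satisfies \eqref{lmi} with the same $\theta$. By
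Theorem~\ref{main}, $J_r=\Jlin$ for all $r$, and by Theorem~\ref{limit},
$J_\infty=\Jlin$.
\end{proof}

\section{Application: Witsenhausen's counterexample and analog
transmission}\label{sec:app}

\subsection{Witsenhausen's counterexample}

Let $k,\sigma>0$. The initial state is $X_0\sim\mathcal N(0,\sigma^2)$.
The first controller sees $X_0$ and moves the state to $X_1$. The second
sees $Y=X_1+Z$ and applies $V$. The cost is
\[
E\bigl[k^2(X_1-X_0)^2+(X_1-V)^2\bigr].
\]
With $X_0=\sigma X$ and $U=k(X_1-X_0)$, this is
\eqref{model}--\eqref{cost} with $F=G=\sigma$ and $B=H=1/k$. The function
$\rho(2-\rho)(1+\rho)^2$ increases strictly from $0$ to $4$ on $[0,1]$, so
$\rho_k$ and $\sigma_c(k)$ in \eqref{boundary} are well defined for $k<2$.

\begin{theorem}\label{wits}
An affine law is optimal in Witsenhausen's problem if and only if either
$k\ge2$, or $k<2$ and $\sigma\le\sigma_c(k)$. It is then the only optimal
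law, up to null sets. The same condition is necessary and sufficient in
the $r$-dimensional version of the problem, for every $r$.
\end{theorem}

\begin{proof}
A linear law has $X_1=\tau X$, where $\tau=L=A=\sigma+\Lambda/k$. Put
$\rho=\tau/\sqrt{1+\tau^2}$. Then $\Sigma=1-\rho^2$ and $N=(1-\rho^2)/k$.
Stationarity reads $k^2(\sigma-\tau)=\tau(1-\rho^2)^2$. It holds exactly
when $0<\rho<1$ and
\[
\sigma=\varphi(\rho):=\frac{\rho}{\sqrt{1-\rho^2}}\cdot
\frac{k^2+(1-\rho^2)^2}{k^2}.
\]
Condition \eqref{scalar} becomes $(1+\rho)^2\le k^2+(1-\rho^2)^2$, that
is,
\begin{equation}\label{witscond}
\rho(2-\rho)(1+\rho)^2\le k^2.
\end{equation}
By Theorem~\ref{main}, an affine law is optimal if and only if some
solution of $\varphi(\rho)=\sigma$ satisfies \eqref{witscond}. The optimum
is then unique, because $B\ne0$.

For $k\ge2$, \eqref{witscond} always holds. For $k<2$ it says that
$\rho\le\rho_k$, so the values of $\sigma$ in question form the set
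$\varphi((0,\rho_k])$. Uniqueness of the optimum makes $\varphi$ injective
on $(0,\rho_k]$. Since $\varphi$ is continuous and positive there, and
tends to $0$ at $0$, this set is $(0,\varphi(\rho_k)]$. Finally, equality
in \eqref{witscond} gives
\[
\varphi(\rho_k)=\frac{\rho_k}{\sqrt{1-\rho_k^2}}\cdot
\frac{(1+\rho_k)^2}{k^2}=\sigma_c(k).
\]

In dimension $r$, let the linear map from $X$ to $X_1$ have singular values
$\tau_i$. Its trace is at most $\sum_i\tau_i$, so its cost is at least
$\sum_i[k^2(\sigma-\tau_i)^2+\tau_i^2/(1+\tau_i^2)]\ge r\Jlin$. The best
linear cost per copy is thus still $\Jlin$, and Theorem~\ref{dichotomy}
gives the last assertion.
\end{proof}

\noindent\textsc{Remark.} The threshold $\sigma_c(k)$ increases from $1/2$
to $\infty$ as $k$ increases from $0$ to $2$. So an affine law is optimal
for every $k$ exactly when $\sigma\le1/2$, and for every $\sigma$ exactly
when $k\ge2$. Moreover,
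\[
k^2\sigma_c(k)^2=\frac{\rho_k(1+\rho_k)}{(2-\rho_k)(1-\rho_k)},
\]
which is at least $1$ exactly when $\rho_k\ge1/2$. On the curve
$k\sigma=1$, where Witsenhausen located his counterexample by letting
$k\to0$, an affine law is therefore optimal if and only if
$k^2\ge27/16$.
\medskip

For this problem the program \eqref{program} reduces to two variables. The
proof is in Section~\ref{app:two}; compare \cite{GS,CM}.

\begin{proposition}\label{twovar}
In Witsenhausen's problem,
\[
J_\infty=\min\Bigl\{k^2\Bigl[(u-\sigma)^2+\frac{2\sigma}{u(1+\rho)}-1\Bigr]
+\rho^2:\ 0\le\rho<1,\ u\ge\frac1{\sqrt{1-\rho^2}}\Bigr\}.
\]
\end{proposition}

\subsection{Analog transmission}

When $B=0$, the first action serves only to shape the channel. Maximizing
over $e$ in Theorem~\ref{main}(ii) then gives the criterion
\begin{equation}\label{pure}
\lambda_{\max}(F\Sigma F^T)\,H^TH\preceq I+N^TN.
\end{equation}

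\begin{corollary}
Let $B=0$, $G=0$, $F=\sigma I_n$, and $H=hI_m$, with $\sigma,h>0$. If
$\sigma h\le1$, the zero encoder is optimal. If $\sigma h>1$, a linear
design is optimal if and only if $m=n$.
\end{corollary}

\begin{proof}
Let $l_1,\dots,l_n$ be the eigenvalues of $L^TL$, of which at most
$\min(m,n)$ are nonzero. The linear cost is
$\sum_i[l_i/h^2+\sigma^2/(1+l_i)]$. If $\sigma h\le1$, its only minimizer
is $\Lambda=0$, and \eqref{pure} holds.

If $\sigma h>1$, a minimizer has $\min(m,n)$ eigenvalues equal to
$\sigma h-1$. The matrix $I+N^TN$ then has the eigenvalue $\sigma h$ with
multiplicity $\min(m,n)$, and its other eigenvalues, present only when
$m>n$, equal $1$. The left side of \eqref{pure} is $(\sigma h)^2I$ if
$n>m$, and $\sigma hI$ if $n\le m$. So \eqref{pure} holds exactly when
$m=n$.
\end{proof}

\section{Multi-stage case}\label{sec:multi}

We now let the channel adapt to its past outputs. Consider
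\[
X_{t+1}=\Phi X_t+W_t,\qquad Y_t=GX_t+HU_t+Z_t,\qquad t\ge0,
\]
where $W_t$ and $Z_t$ are standard normal, $X_0$ is a nondegenerate
centered Gaussian vector, and all of these are independent. The matrix
$\Phi$ may be unstable. A design consists of Borel maps
$U_t=f_t(X_{[0,t]},Y_{[0,t-1]})$ and $V_t=\gamma_t(Y_{[0,t]})$, where
$X_{[0,t]}=(X_0,\dots,X_t)$. Its cost is
\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}c_t,\qquad
c_t=E\bigl[\,|U_t|^2+|FX_t-V_t|^2\,\bigr].
\]
We assume that $F$ has full column rank. Tracking problems of this kind
arise from LQG control over a Gaussian channel by certainty equivalence
\cite{TSM}.

Fix $\Lambda$, put $L=G+H\Lambda$, and suppose that $\Pi\succ0$ solves the
filtering Riccati equation $\Pi=\Phi\Sigma\Phi^T+I$. In this section
\[
\Sigma=(\Pi^{-1}+L^TL)^{-1},\qquad K=\Sigma L^T,\qquad S=I+L\Pi L^T.
\]
With these matrices, $\det S\det\Sigma=\det\Pi$, and \eqref{bayes} holds
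with $|x|^2_{\Pi^{-1}}$ in place of $|x|^2$. By a linear change of
variables, Lemma~\ref{rare} holds for $X\sim\mathcal N(0,\Pi)$.

Starting from $\bar X_0=0$, consider the recursion
\begin{equation}\label{rec}
\begin{gathered}
\xi_t=X_t-\bar X_t,\qquad U_t=\Lambda\xi_t+\delta_t,\qquad
\hat X_t=\bar X_t+K(Y_t-G\bar X_t)+\epsilon_t,\\
V_t=F\hat X_t,\qquad \bar X_{t+1}=\Phi\hat X_t.
\end{gathered}
\end{equation}
Here $\delta_t$ is a square integrable function of
$(X_{[0,t]},Y_{[0,t-1]})$, and $\epsilon_t$ is a square integrable
function of $Y_{[0,t]}$. The \emph{time-invariant linear design} $\Lambda$
is the case $\delta_t=0$, $\epsilon_t=0$. In general,
$Y_t-G\bar X_t=L\xi_t+H\delta_t+Z_t$ and $X_t-\hat X_t=\eta_t-\epsilon_t$,
where
\begin{equation}\label{errors}
\eta_t=(I-KL)\xi_t-KH\delta_t-KZ_t,\qquad
\xi_{t+1}=\Phi(\eta_t-\epsilon_t)+W_t.
\end{equation}

The matrix $C=\Phi(I-KL)$ satisfies
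$\Pi=C\Pi C^T+\Phi KK^T\Phi^T+I$, so its spectral radius is less than one.
Hence there are unique matrices $\Omega,\Theta\succeq0$ with
\[
\Omega=\Lambda^T\Lambda+(I-KL)^T\Theta(I-KL),\qquad
\Theta=F^TF+\Phi^T\Omega\Phi.
\]
Put $M=\Lambda-H^TK^T\Theta(I-KL)$ and $j=\tr\Omega+\tr(K^T\Theta K)$. By
\eqref{errors},
\[
c_t+E|\xi_{t+1}|^2_\Omega
=E|U_t|^2+E|\eta_t-\epsilon_t|^2_\Theta+\tr\Omega.
\]
Expanding the squares gives the counterpart of \eqref{gap}:
\begin{equation}\label{stage}
c_t+E|\xi_{t+1}|^2_\Omega-E|\xi_t|^2_\Omega-j
=E\bigl[\,2\delta_t^TM\xi_t+|\delta_t|^2+|KH\delta_t|^2_\Theta
+|\epsilon_t|^2_\Theta-2\epsilon_t^T\Theta\eta_t\,\bigr].
\end{equation}
In particular, the linear design has average cost $j$. The next lemma
extends Lemma~\ref{info} and is proved in Section~\ref{app:multi}.

\begin{lemma}\label{infomulti}
If $\epsilon_t=E[\eta_t|Y_{[0,t]}]$ for all $t$, then for every $T$
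\[
\sum_{t<T}E|\epsilon_t|^2_{\Sigma^{-1}}\le\sum_{t<T}E|H\delta_t|^2+b,
\qquad b=2D\bigl(P_{X_0}\,\|\,\mathcal N(0,\Pi)\bigr).
\]
\end{lemma}

\begin{theorem}\label{multi}
Let $\theta=\lambda_{\max}(\Sigma^{1/2}\Theta\Sigma^{1/2})$. The
time-invariant linear design $\Lambda$ is optimal among all designs if and
only if
\begin{equation}\label{multicond}
M=0\qquad\text{and}\qquad \theta H^TH\preceq I+H^TK^T\Theta KH.
\end{equation}
In that case it remains optimal when any number of independent copies of
the system are treated jointly.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Take a design with finite average cost. Replacing
$V_t$ by $F\,E[X_t|Y_{[0,t]}]$ does not increase the cost. The resulting
design has the form \eqref{rec} with $\epsilon_t=E[\eta_t|Y_{[0,t]}]$.
Under \eqref{multicond}, the right side of \eqref{stage} is then
\[
E\bigl[\,|\delta_t|^2+|KH\delta_t|^2_\Theta-|\epsilon_t|^2_\Theta\,\bigr]
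\ge\theta\,E\bigl[\,|H\delta_t|^2-|\epsilon_t|^2_{\Sigma^{-1}}\,\bigr].
\]
Summing over $t$ and applying Lemma~\ref{infomulti}, we get
\[
\sum_{t<T}c_t\ge Tj-\theta b-E|\xi_T|^2_\Omega.
\]
Since $F$ has full column rank, $E|\xi_T|^2$ is at most a constant times
$1+c_{T-1}$. This is bounded along a subsequence, because the average cost
is finite. So the average cost is at least $j$.

\emph{Necessity.} Suppose that \eqref{multicond} fails. We first find
bounded functions $\delta_t=\delta(\xi_t)$ and
$\epsilon_t=\epsilon(Y_t-G\bar X_t)$ that make the right side of
\eqref{stage} negative when $\xi_t\sim\mathcal N(0,\Pi)$. If $M\ne0$, take
$\epsilon=0$ and $\delta(\xi)=-\alpha M\xi\,1_{\{|\xi|\le1\}}$ with small
$\alpha>0$. If $M=0$, there is $d$ with
$\theta|Hd|^2>|d|^2+|KHd|^2_\Theta$. By the definition of $\theta$ there
is then $e$ with
\[
|e|^2_{\Sigma^{-1}}<|Hd|^2,\qquad |e|^2_\Theta>|d|^2+|KHd|^2_\Theta.
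\]
Take $\delta$ and $\chi$ from Lemma~\ref{rare}, and let $\epsilon=\chi e$.
The right side of \eqref{stage}, divided by $a_s$, tends to
$|d|^2+|KHd|^2_\Theta-|e|^2_\Theta<0$. Fix a large $s$.

Let $\psi(\xi)$ be the conditional expectation, given $\xi_t=\xi$, of the
integrand on the right of \eqref{stage} under this deviation. The function
$\psi$ has at most linear growth, and its $\mathcal N(0,\Pi)$ mean is
$-2\beta$ for some $\beta>0$. Apply the deviation at times
$\ell,2\ell,\dots$, and the linear design at all other times. The
deviations are bounded and $C$ is stable, so $E|\xi_t|^2$ is bounded
uniformly in $t$ and $\ell$. At a deviation time,
\[
\xi_t=C^{\ell-1}\xi_{t-\ell+1}+\zeta,
\]
where $\zeta$ is independent of $\xi_{t-\ell+1}$ and centered Gaussian,
with covariance $\Pi-C^{\ell-1}\Pi(C^T)^{\ell-1}$. As $\ell\to\infty$, the
first term tends to zero in mean square, uniformly in $t$, and this
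covariance tends to $\Pi$. The integral of $\psi$ against a nondegenerate
Gaussian law is continuous in the mean and covariance of that law, and
grows at most linearly in the mean. For large $\ell$, therefore,
$E\psi(\xi_t)\le-\beta$ at every deviation time. Summing \eqref{stage}
shows that the average cost is at most $j-\beta/\ell$.

The last assertion holds because \eqref{multicond} is unchanged by block
diagonal repetition.
\end{proof}

\section{Concluding remarks and future work}\label{sec:end}

In two-controller LQG problems, a linear observation channel is optimal
exactly when an entropy inequality certifies it. When the certificate
fails, the improving design differs from the linear one only on a rare
event. The gain from this construction can be exponentially small, and a
numerical search confined to a bounded range of states may miss it.

The paper does not find the optimal nonlinear law, or the value $J_1$,
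outside the region where a linear design is optimal. There it gives only
$J_\infty\le J_1<\Jlin$. Theorem~\ref{multi} concerns time-invariant
linear designs, and does not decide whether a time-varying linear design
is optimal.

With three or more controllers, or with a finite horizon of several
stages, there is more than one information constraint, and the S-lemma no
longer applies. Whether the analogue of Theorem~\ref{dichotomy} holds in
those settings is open.

\section{Appendix}

\subsection{Reduction to the normal form}\label{app:normal}

Let $\omega$ be a centered Gaussian vector. Suppose that the first
controller sees $O_1\omega$ and the second sees $O_2\omega+H_0U$, where
$\Cov(O_2\omega|O_1\omega)$ is nonsingular. Suppose that the cost is a
quadratic form in $(\omega,u,v)$ whose restriction to $(u,v)$ is positive
definite.

Choose a standard normal vector $X$ such that $X$ and $O_1\omega$ are
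linear functions of each other. After an invertible linear map, the second
observation is $Y=G_1X+H_1U+Z$, with $Z$ standard normal and independent
of $X$. The vector $\omega-E[\omega|X,Z]$ is independent of $(X,Z,U,V)$,
so it adds only a constant to the expected cost. Completing the square in
$v$ and rescaling $v$ brings the rest of the cost to the form
\[
|v-F_1x-B_1u-D_1z|^2+c'(x,z,u),
\]
where $c'$ is a quadratic form that is positive definite in $u$. In the
first term, substitute $z=y-G_1x-H_1u$ and absorb $D_1y$ into $v$. In the
second, products of $u$ and $z$ have mean zero. Up to terms whose
expectation does not depend on the design, it therefore equals
$|R_0(u-D_0x)|^2$ for some $D_0$ and some invertible $R_0$. Taking
$R_0(u-D_0x)$ as the new first action gives \eqref{model}--\eqref{cost}.
Each substitution is a bijection on designs that preserves linearity.

\subsection{Proof of Proposition~\ref{twovar}}\label{app:two}

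Take a Gaussian vector that is feasible in \eqref{program}. Let hats
denote conditional expectations given $(Y,V)$, let tildes denote the
residuals, and let $\|\cdot\|$ be the $L^2$ norm. Put $u=\|Y\|$,
$\rho=\|\tilde Z\|=\|\tilde X_1\|$, and $a=\|\tilde X\|$. Feasibility
means $a\ge1/u$. Also $\|\hat Z\|^2=1-\rho^2$ and $E[\hat ZY]=1$, so
$u\sqrt{1-\rho^2}\ge1$ by the Cauchy--Schwarz inequality.

With $\beta=1/(1+\rho)$ we have $\|Y-\beta\hat Z\|^2=u^2-1$. Since
$E[XZ]=0$,
\begin{align*}
E[XX_1]&=E[\hat X(Y-\beta\hat Z)]-\beta E[\tilde X\tilde Z]
\le\sqrt{1-a^2}\sqrt{u^2-1}+\beta a\rho\\
&\le u-a+\beta a\rho=u-\beta a\le u-\frac1{u(1+\rho)}.
\end{align*}
The cost is at least $k^2(u^2-1+\sigma^2-2\sigma E[XX_1])+\rho^2$, which
gives the lower bound.

Conversely, given $(u,\rho)$ in the stated range, let
$g=(1-\rho^2)^{-1/2}$. Take independent $W\sim\mathcal N(0,u^2-g^2)$ and
$\zeta,Z\sim\mathcal N(0,1)$, and set
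\[
X=\frac{W+g\zeta}{u},\qquad X_1=W+\rho g\zeta,\qquad V=E[X_1|Y,W].
\]
Then $\|Y\|=u$ and $\Cov(X|Y,V)\ge\Cov(X|Y,W)=1/u^2$, so this vector is
feasible. It has $\|X_1-V\|=\rho$ and $E[XX_1]=u-1/(u(1+\rho))$, and thus
attains the bound. \qed

\subsection{Proof of Lemma~\ref{infomulti}}\label{app:multi}

Let $p$ be the density of $(X_{[0,T]},Y_{[0,T-1]})$, and let $\phi_P$
denote the $\mathcal N(0,P)$ density. Regard $\bar x_t$ and $\hat x_t$ as
the functions of the observations given by \eqref{rec}, and set
\[
q=\phi_\Pi(x_T-\bar x_T)\prod_{t<T}\phi_S(y_t-G\bar x_t)\,
\frac{\phi_\Sigma(x_t-\hat x_t)\,\phi_I(x_{t+1}-\Phi x_t)}
{\phi_\Pi(x_{t+1}-\bar x_{t+1})}.
\]
Each fraction integrates to one in $x_t$, because
$\Pi=\Phi\Sigma\Phi^T+I$ and $\bar x_{t+1}=\Phi\hat x_t$. Integrating in
the order $x_0,\dots,x_T,y_{T-1},\dots,y_0$ shows that $q$ is a
probability density.

The factors $\phi_I(x_{t+1}-\Phi x_t)$ cancel in $p/q$. Using
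$\det S\det\Sigma=\det\Pi$, we obtain
\[
2D(p\|q)=b+\sum_{t<T}E\bigl[\,|Y_t-G\bar X_t|^2_{S^{-1}}
+|\eta_t-\epsilon_t|^2_{\Sigma^{-1}}-|\xi_t|^2_{\Pi^{-1}}-|Z_t|^2\,\bigr].
\]
By orthogonality,
$E|\eta_t-\epsilon_t|^2_{\Sigma^{-1}}
=E|\eta_t|^2_{\Sigma^{-1}}-E|\epsilon_t|^2_{\Sigma^{-1}}$. By
\eqref{bayes},
\[
|Y_t-G\bar X_t|^2_{S^{-1}}+|\eta_t|^2_{\Sigma^{-1}}
=|\xi_t|^2_{\Pi^{-1}}+|Z_t+H\delta_t|^2.
\]
Since $Z_t$ is independent of $\delta_t$, the $t$th summand equals
$E|H\delta_t|^2-E|\epsilon_t|^2_{\Sigma^{-1}}$. The lemma follows from
$D(p\|q)\ge0$. \qed

\begin{thebibliography}{99}\small

\bibitem{AVRR} E.~Akyol, K.~B. Viswanatha, K.~Rose, and T.~A. Ramstad,
\emph{On zero-delay source-channel coding}, IEEE Trans. Inform. Theory, 60
(2014).

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e, \emph{Gradient Flows
in Metric Spaces and in the Space of Probability Measures}, 2nd ed.,
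Birkh\"auser, Basel, 2008.

\bibitem{BB87} R.~Bansal and T.~Ba\c sar, \emph{Stochastic teams with
nonclassical information revisited: When is an affine law optimal?}, IEEE
Trans. Automat. Control, 32 (1987).

\bibitem{BB89} R.~Bansal and T.~Ba\c sar, \emph{Simultaneous design of
measurement and control strategies for stochastic systems with feedback},
Automatica, 25 (1989).

\bibitem{Basar} T.~Ba\c sar, \emph{Variations on the theme of the
Witsenhausen counterexample}, in Proc. IEEE Conf. Decision and Control,
2008.

\bibitem{CM} C.~Choudhuri and U.~Mitra, \emph{On Witsenhausen's
counterexample: The asymptotic vector case}, in Proc. IEEE Information
Theory Workshop, 2012.

\bibitem{Cuff} P.~Cuff, \emph{Distributed channel synthesis}, IEEE Trans.
Inform. Theory, 59 (2013).

\bibitem{Gallager} R.~G. Gallager, \emph{Information Theory and Reliable
Communication}, Wiley, New York, 1968.

\bibitem{GRV} M.~Gastpar, B.~Rimoldi, and M.~Vetterli, \emph{To code, or
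not to code: Lossy source-channel communication revisited}, IEEE Trans.
Inform. Theory, 49 (2003).

\bibitem{Goblick} T.~J. Goblick, \emph{Theoretical limitations on the
transmission of data from analog sources}, IEEE Trans. Inform. Theory, 11
(1965).

\bibitem{GPS} P.~Grover, S.~Y. Park, and A.~Sahai, \emph{Approximately
optimal solutions to the finite-dimensional Witsenhausen counterexample},
IEEE Trans. Automat. Control, 58 (2013).

\bibitem{GS} P.~Grover and A.~Sahai, \emph{Witsenhausen's counterexample
as assisted interference suppression}, Int. J. Systems, Control and
Communications, 2 (2010).

\bibitem{GWS} P.~Grover, A.~B. Wagner, and A.~Sahai, \emph{Information
embedding and the triple role of control}, IEEE Trans. Inform. Theory, 61
(2015).

\bibitem{HSKH} B.~Han, O.~Sabag, V.~Kostina, and B.~Hassibi, \emph{Coded
Kalman filtering over MIMO Gaussian channels with feedback},
arXiv:2406.17196, 2024.

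\bibitem{HoChu} Y.-C. Ho and K.-C. Chu, \emph{Team decision theory and
information structures in optimal control problems, Part I}, IEEE Trans.
Automat. Control, 17 (1972).

\bibitem{KC} A.~A. Kulkarni and T.~P. Coleman, \emph{An optimizer's
approach to stochastic control problems with nonclassical information
structures}, IEEE Trans. Automat. Control, 60 (2015).

\bibitem{LP} K.-H. Lee and D.~P. Petersen, \emph{Optimal linear coding for
vector channels}, IEEE Trans. Commun., 24 (1976).

\bibitem{MLK} P.~Minero, S.~H. Lim, and Y.-H. Kim, \emph{A unified
approach to hybrid coding}, IEEE Trans. Inform. Theory, 61 (2015).

\bibitem{MS} S.~Mitter and A.~Sahai, \emph{Information and control:
Witsenhausen revisited}, in Learning, Control and Hybrid Systems,
Springer, London, 1999.

\bibitem{PT} I.~P\'olik and T.~Terlaky, \emph{A survey of the S-lemma},
SIAM Rev., 49 (2007).

\bibitem{SCP} E.~C. Song, P.~Cuff, and H.~V. Poor, \emph{The likelihood
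encoder for lossy compression}, IEEE Trans. Inform. Theory, 62 (2016).

\bibitem{TSM} S.~Tatikonda, A.~Sahai, and S.~Mitter, \emph{Stochastic
linear control over a communication channel}, IEEE Trans. Automat.
Control, 49 (2004).

\bibitem{Verdu} S.~Verd\'u, \emph{On channel capacity per unit cost}, IEEE
Trans. Inform. Theory, 36 (1990).

\bibitem{Wit} H.~S. Witsenhausen, \emph{A counterexample in stochastic
optimum control}, SIAM J. Control, 6 (1968).

\bibitem{WV} Y.~Wu and S.~Verd\'u, \emph{Witsenhausen's counterexample: A
view from optimal transport theory}, in Proc. IEEE Conf. Decision and
Control, 2011.

\bibitem{YL} S.~Y\"uksel and T.~Linder, \emph{Optimization and convergence
of observation channels in stochastic control}, SIAM J. Control Optim., 50
(2012).

\bibitem{ZB} Q.~Zhu and T.~Ba\c sar, \emph{A multistage extension of
Witsenhausen's counterexample with linear signaling}, arXiv:2611.11181,
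2026.

\end{thebibliography}

\end{document}
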